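# Graph-based learning from finitely many labels: the sharp bandwidth threshold, and rates down to the connectivity scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlop, Slepčev, Stuart and Thorpe conjectured that, for $s>d/2$ and suitable bandwidths $\varepsilon$, learning from finitely many labels with the $s$-th power of a graph Laplacian converges to its continuum counterpart. We prove this in the largest possible regime, $n\varepsilon^{2s}\to0$, for all bandwidths above the connectivity scale. When $n\varepsilon^{2s}$ has a finite positive limit, we identify a different continuum limit. Both results follow from one fact: the graph Matérn covariance is uniformly close to the continuum covariance plus an explicit diagonal term. The same estimates answer a question of Bungert, Calder, Mihailescu, Houssou and Yuan. They give rates for Poisson learning down to the connectivity scale, and improve the known order $\varepsilon^{1/(d+2)}$ to the optimal order $\varepsilon$.

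## 1. Problems and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with $C^{1,1}$ boundary. Let $\mu=\rho\,dx$ be a probability measure on $\Omega$, with $\rho$ Lipschitz and $\inf\rho>0$. The labelled points $x_1,\dots,x_m\in\Omega$ are fixed and distinct, and $x_{m+1},x_{m+2},\dots$ are i.i.d. with law $\mu$. Put $X=\{x_1,\dots,x_n\}$ and $X^\circ=\{x_{m+1},\dots,x_n\}$. The notation $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ refers to the empirical measure $\mu_n$ of $X$.

Let $\eta:[0,\infty)\to[0,\infty)$ be nonincreasing and positive near $0$, with
$$\sigma=\int_{\mathbb R^d}\eta(|\xi|)\xi_1^2\,d\xi<\infty,\qquad \beta=\int_{\mathbb R^d}\eta(|\xi|)\,d\xi .$$
The weights, degrees and graph Laplacian are
$$k(x,y)=\frac{2\eta(|x-y|/\varepsilon)}{\sigma\varepsilon^{d+2}},\quad D(x)=\int k(x,y)\,d\mu_n(y),\quad L_nv(x)=\int k(x,y)(v(x)-v(y))\,d\mu_n(y).$$
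The continuum operator is $L=-\rho^{-1}\operatorname{div}(\rho^2\nabla\,\cdot\,)$ on $L^2(\mu)$, with Neumann boundary conditions.

Throughout, $\varepsilon=\varepsilon_n\to0$ and $n\varepsilon^d/\log n\to\infty$. Set
$$\delta=\Big(\frac{\log n}{n\varepsilon^d}\Big)^{1/2},\qquad \gamma=\varepsilon+\delta+\int_0^\infty\min(\varepsilon r,1)\,\eta(r)\,r^{d+1}dr .$$
Then $\gamma\to0$. For compactly supported or Gaussian $\eta$, we have $\gamma\asymp\varepsilon+\delta$.

We always take $n$ large. Constants, including those in $\lesssim$, depend only on $\Omega,\rho,\eta,m$ and the parameters $s,\tau$ below. Section 2 defines an event $\mathcal G_n$ of probability at least $1-n^{-2}$. Almost surely it occurs for all large $n$.

### 1.2 Higher-order regularization

Fix $s>d/2$ and $\tau\ge0$. Following [ZB, DSST], one extends the labels to $X$ by minimizing
$$I_n(v)=\tfrac12\langle v,(L_n+\tau^2)^sv\rangle+F(v(x_1),\dots,v(x_m)).$$
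We allow any proper, lower semicontinuous, convex $F:\mathbb R^m\to[0,\infty]$ that is strictly convex where finite. If $\tau=0$, we also require $F(z+c\mathbf 1)\to\infty$ as $|c|\to\infty$, locally uniformly in $z$. This covers hard constraints $v(x_j)=y_j$, least squares, and the probit and logistic losses (with both classes present if $\tau=0$).

**Previous results.** Dunlop, Slepčev, Stuart and Thorpe [DSST] proved that probit minimizers lose the labels when $n\varepsilon^{2s}\to\infty$. They conjectured convergence to the continuum minimizer for $s>d/2$ in an appropriate regime (their Labelling Model 2).

The best positive result I know is that of Weihs and Thorpe [WT, Theorem 3.2]. It treats hard constraints on the torus and requires
$$s>2d+9,\qquad \varepsilon\gg(\log n/n)^{1/(d+4)},\qquad n\varepsilon^{(s-1)/2}=O(1).$$
The remaining gap is studied there numerically. The sharp threshold for the first-order $p$-Laplacian energy was found by Slepčev and Thorpe [ST].

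**New result.** Let $\Lambda$ be the diagonal matrix with entries $\Lambda_{jj}=(\sigma/(2\beta\rho(x_j)))^s$. Put $F_0=F$ and, for $0<\kappa<\infty$,
$$F_\kappa(z)=\min_{\xi\in\mathbb R^m}\Big\{F(z+\xi)+\frac1{2\kappa}\xi^{\mathsf T}\Lambda^{-1}\xi\Big\}.$$
For $0\le\kappa<\infty$, define
$$I^\kappa(v)=\tfrac12\|(L+\tau^2)^{s/2}v\|_{L^2(\mu)}^2+F_\kappa(v(x_1),\dots,v(x_m)).$$
We will see that $I^\kappa$ has a unique minimizer $v^\kappa$, which is continuous.

**Theorem 1.** Suppose $n\varepsilon^{2s}\to\kappa\in[0,\infty]$. Almost surely, $I_n$ has a unique minimizer $v_n$ for all large $n$, and the following hold.

- (a) If $\kappa=0$, then $\max_X|v_n-v^0|\to0$ and $\min I_n\to\min I^0$.
- (b) If $0<\kappa<\infty$, then $\max_{X^\circ}|v_n-v^\kappa|\to0$ and $\min I_n\to\min I^\kappa$.
- (c) If $\kappa=\infty$, then the oscillation of $v_n$ on $X^\circ$ tends to $0$.

For hard constraints with nonconstant labels, $v_n\to v^0$ uniformly on $X^\circ$ if and only if $n\varepsilon^{2s}\to0$.

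Part (a) proves the conjecture, in a topology stronger than the $TL^2$ topology of [DSST]. Part (b) is a new regime. Part (c) is a uniform version of the known degeneracy.

The theorem comes from an expansion of the Matérn covariance. Let $G_n$ and $G$ be the kernels of $(L_n+\tau^2)^{-s}$ and $(L+\tau^2)^{-s}$ with respect to $\mu_n$ and $\mu$. When $\tau=0$, the constant eigenfunction is omitted.

**Theorem 2.** There is $\theta>0$ such that, on $\mathcal G_n$,
$$\max_{x,y\in X}\Big|G_n(x,y)-G(x,y)-\frac{n\,\mathbf 1_{x=y}}{(D(x)+\tau^2)^s}\Big|\lesssim\begin{cases}\gamma^\theta&\text{if }\varepsilon\le1/\log n,\\ 1&\text{always.}\end{cases}$$

### 1.3 Poisson learning

Let $|y_j|\le1$ and $\sum_jy_j=0$. Poisson learning [CCTS] solves
$$L_nU_n=n\sum_jy_j\mathbf 1_{\{x_j\}},\qquad\langle D,U_n\rangle=0 .$$
Its continuum counterpart is the Neumann solution of $-\operatorname{div}(\rho^2\nabla U)=\sum_jy_j\delta_{x_j}$ with $\int U\rho^2dx=0$. Put
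$$\mathrm{Err}_n=\frac1n\sum_{x\in X^\circ}|U_n(x)-U(x)|.$$

**Previous results.** Bungert, Calder, Mihailescu, Houssou and Yuan [BCMHY] proved the rate $\varepsilon^{1/(d+2)}$, up to logarithms, for $\rho\in C^{1,1}$ and compactly supported $\eta$. For constant $\rho$ they obtained almost $\varepsilon^{2/(d+4)}$. They need $\varepsilon$ to exceed roughly $(\log n/n)^{1/(3d)}$, and they pose rates for smaller bandwidths as an open problem.

**Theorem 3.**

- (a) We have $\mathbb E[\mathrm{Err}_n\mathbf 1_{\mathcal G_n}]\lesssim\gamma$. Moreover, $\mathrm{Err}_n\lesssim\gamma$ with probability at least $1-Cn^{-1/(2d)}$.
- (b) Let $\Omega$ be the unit ball, $\rho$ constant, $\eta=\mathbf 1_{[0,1)}$, $m=2$ and $(y_1,y_2)=(1,-1)$. Draw $x_1,x_2$ independently from $\mu$ as well. If $\varepsilon\ge(\log n/n)^{1/(d+2)}$, then $\mathbb E[\mathrm{Err}_n\mathbf 1_{\mathcal G_n}]\asymp\varepsilon$.

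Thus the rate is $O(\varepsilon)$ throughout the range treated in [BCMHY], and this order cannot be improved in general. I do not claim that $\theta$ or the sampling term $\delta$ is optimal.

Theorems 1, 2 and 3(a) also hold on the flat torus. In the proofs, delete the boundary terms and round the mesh of Section 2.3 down to the reciprocal of an integer.

### 1.4 Method and credit

The guiding idea is from Sanz-Alonso and Yang [SY]. They prove posterior contraction by comparing a graph Matérn prior with its continuum limit in the supremum norm. To do so, they cut off the high frequencies and lift an integral error bound for the low frequencies to a uniform one, following [CGL].

We apply this comparison to the variational problem, with the heat semigroup as the frequency cutoff. Two further ingredients are needed. First, the high frequencies cannot be discarded here, and we show that they sum to the diagonal term of Theorem 2. Second, the pointwise consistency estimates used in [SY, CGL] fail at small bandwidths. We replace them by a consistency estimate in a negative Sobolev norm that holds up to the boundary.

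Negative-norm estimates for graph Laplacians appear in [AV, GLV]. The paper [AV] reaches the percolation threshold for Dirichlet eigenproblems on homogeneous Poisson clouds. We also use Stampacchia's truncation [St], Nash's argument [Na], and the finite element technique of deducing parabolic from elliptic error bounds [Th]. Related interpolation, Sobolev and heat kernel estimates appear in [BIK, MG, RR].

## 2. Preliminaries

Fix $p=2d$ and its conjugate exponent $q=2d/(2d-1)$. Write
$$A=L+1,\quad R=A^{-1},\quad P_t=e^{-tL},\quad E(u,w)=\int_\Omega\rho^2\nabla u\cdot\nabla w\,dx.$$
Their graph versions are $A_n,R_n,P^n_t$ and $E_n(u,v)=\langle L_nu,v\rangle$. The heat kernels with respect to $\mu$ and $\mu_n$ are $h_t$ and $h^n_t$. The semigroups and resolvents are contractions on every $L^r$. Let $S$ denote restriction to $X$. The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm.

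### 2.1 Classical facts

Besides the usual extension, trace, Poincaré, Sobolev, Nash and Morrey inequalities, we use the following.

**(C1)** Let $\mathcal D=\{u\in W^{2,p}(\Omega):\partial_\nu u=0\}\subset C^1(\overline\Omega)$. Then $R:L^p\to\mathcal D$ is bounded [Gr, §2.4]. By the Fredholm alternative, if $\int f\,d\mu=0$, then $Lu=f$ has a solution in $\mathcal D$ with $\|u\|_{W^{2,p}}\lesssim\|f\|_{L^p}$.

**(C2)** The kernel $h_t$ is continuous on $\overline\Omega^2$. It satisfies $0\le h_t\lesssim t^{-d/2}$ for $t\le1$, and $|h_t-1|\lesssim e^{-ct}$ for $t\ge1$ [Da].

**(C3)** Since $q<d/(d-1)$, we have $\|U\|_{W^{1,q}}\lesssim1$. Also $\int U\,Lu\,d\mu=\sum_jy_ju(x_j)$ for $u\in\mathcal D$. This is the duality solution of [St]; see [BCMHY] for the Neumann problem.

### 2.2 The good event

Intersections of an open or closed ball with an axis-parallel box form a VC class. The relative deviation inequality [BBL, Theorem 5.1] gives, with probability at least $1-n^{-2}$,
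$$|\mu_n(T)-\mu(T)|\le C\Big(\sqrt{\frac{\mu(T)\log n}{n}}+\frac{\log n}{n}\Big)$$
simultaneously for all such sets $T$. The $m$ fixed points affect only $C$. This is the event $\mathcal G_n$. **All arguments before Section 7 are deterministic on $\mathcal G_n$.**

Choose $r_0\le1$ with $\eta(r_0)>0$, and let $a=r_0\varepsilon/10$. Then
$$\mu_n(B(x,r))\lesssim r^d\quad(x\in\mathbb R^d,\ r\ge a),\qquad\mu_n(B(x,a))\gtrsim\varepsilon^d\quad(x\in\Omega).\tag{1}$$

Let $\ell\ge\varepsilon$. Suppose $g(y)=\prod_ig_i(y_i)$ on a cube of side $O(\ell)$ and $g=0$ elsewhere, with $|g_i|+\ell|g_i'|\lesssim1$. Each $g_i$ is a signed mixture of indicators of intervals, of bounded total mass. Hence, for every ball $B$,
$$\Big|\int_Bg\,d(\mu_n-\mu)\Big|\lesssim\delta\ell^d.\tag{2}$$

For $0<\vartheta<\eta(0)$, let $r_\vartheta$ be the radius of the ball $\{\xi:\eta(|\xi|)>\vartheta\}$. Whether this ball is open or closed will not matter. The function $\eta(|\cdot|)$ is the integral in $\vartheta$ of the indicators of these balls. In particular,
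$$\sigma=c_d\int r_\vartheta^{d+2}d\vartheta,\qquad c_d=\int_{|\xi|<1}\xi_1^2\,d\xi.$$
Applying (1) and (2) to each ball gives
$$k\lesssim\varepsilon^{-d-2},\qquad D\asymp\varepsilon^{-2},\qquad\int k(x,y)|x-y|\,d\mu_n(y)\lesssim\varepsilon^{-1},\tag{3}$$
$$\Big|\frac{\sigma\varepsilon^2}2D(x)-\beta\rho(x)\Big|\lesssim\gamma+\int r_\vartheta^d\,\mathbf 1\{\operatorname{dist}(x,\partial\Omega)<\varepsilon r_\vartheta\}\,d\vartheta.\tag{4}$$

### 2.3 Interpolation

For $v:X\to\mathbb R$ and $1\le r\le2$, put
$$[v]_r^r=\varepsilon^{-d-r}\iint_{|x-y|<r_0\varepsilon}|v(x)-v(y)|^r\,d\mu_n\,d\mu_n,\qquad\|v\|_{1,r}=\|v\|_r+[v]_r .$$
Then $[v]_1\lesssim[v]_r\lesssim[v]_2\lesssim E_n(v,v)^{1/2}$.

Let $\varphi_z$ be the multilinear hat functions of the grid $(a/\sqrt d)\mathbb Z^d$, keeping those that do not vanish identically on $\Omega$. They sum to $1$ on $\Omega$, and $\varphi_z$ is supported within distance $a$ of $z$. The set $B_z=\Omega\cap B(z,2a)$ has $\mu$-measure and $\mu_n$-measure comparable to $\varepsilon^d$. Let $v_z$ be the $\mu_n$-average of $v$ on $B_z$, and set
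$$\tilde v=\sum_zv_z\varphi_z.$$
Let $Mg(x)$ be the Lebesgue average of $g$ on $\Omega\cap B(x,a)$. By (1), $\|Mg\|_r\lesssim\|g\|_{L^r}$.

**Lemma 4.** For $1\le r\le2$ and $\ell\ge\varepsilon$,
$$\|\tilde v\|_{L^r}\lesssim\|v\|_r,\qquad\|\nabla\tilde v\|_{L^r}\lesssim[v]_r,\qquad\|v-\tilde v\|_r+\|v-M\tilde v\|_r\lesssim\varepsilon[v]_r,\tag{5}$$
$$\sum_{|z-z'|\le2\ell}\varepsilon^{2d}|v_z-v_{z'}|^r\lesssim\ell^{d+r}\|v\|_{1,r}^r.\tag{6}$$

*Proof.* Put $\omega(x)=\varepsilon^{-d}\int_{|y-x|<r_0\varepsilon}|v(x)-v(y)|\,d\mu_n(y)$. Jensen's inequality gives the first bound in (5), and also $\|\omega\|_r\lesssim\varepsilon[v]_r$.

If $|x-z|\le5a$, then $|v(x)-v_z|\lesssim\omega(x)$. Therefore
$$|v(x)-\tilde v(y)|+\varepsilon|\nabla\tilde v(y)|\lesssim\omega(x)\qquad(x\in X,\ y\in\Omega,\ |x-y|\le4a).$$
Taking $y=x$, or averaging in $x$ or in $y$, proves the rest of (5).

The same bounds show that $|v_z-v_{z'}|^r$ is at most a constant times the sum of three averages: those of $\omega^r$ on $X\cap B_z$ and $X\cap B_{z'}$, and that of $|\tilde v(y)-\tilde v(y')|^r$ on $B_z\times B_{z'}$. So the sum in (6) is at most a constant times
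$$\ell^d\|\omega\|_r^r+\iint_{y,y'\in\Omega,\ |y-y'|\le3\ell}|\tilde v(y)-\tilde v(y')|^r\,dy\,dy'.$$
After extending $\tilde v$ to $W^{1,r}(\mathbb R^d)$, the integral is $O(\ell^{d+r}\|\tilde v\|^r_{W^{1,r}})$. ∎

Write $v=(v-M\tilde v)+M\tilde v$ and apply the continuum Poincaré and Nash inequalities to $\tilde v$. This gives
$$\|v-\langle v,1\rangle\|_2^2\lesssim E_n(v,v),\tag{7}$$
$$\|v\|_2^2\lesssim r^2E_n(v,v)+r^{-d}\|v\|_1^2\qquad(\varepsilon\le r\le1).\tag{8}$$
If the support of $v$ has $\mu_n$-measure $\alpha$, then
$$\|v\|_1\lesssim(\varepsilon+\alpha^{1/d})\|v\|_{1,1},\qquad\|v\|_{1,r}\lesssim\alpha^{1/r-1/2}\|v\|_{1,2}\quad(1\le r\le2).\tag{9}$$
The first bound uses the same decomposition, Hölder's inequality and $W^{1,1}\subset L^{d/(d-1)}$. The second uses Hölder's inequality and (1).

Finally, define $Jf:X\to\mathbb R$ by $\langle Jf,v\rangle=\int f\tilde v\,d\mu$. Explicitly,
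$$Jf=\sum_z\frac{\mathbf 1_{B_z}}{\mu_n(B_z)}\int f\varphi_z\,d\mu,\qquad\text{so}\qquad\|Jf\|_\infty\lesssim\varepsilon^{-1/2}\|f\|_{L^p}.$$

## 3. Uniform stability

We measure residuals in the norm
$$\|g\|_*=\sup_{\|v\|_{1,q}\le1}|\langle g,v\rangle|+\varepsilon^2\|g\|_\infty .$$

**Lemma 5.** For every $w:X\to\mathbb R$,
$$\|w\|_\infty\lesssim\|A_nw\|_*,\qquad\operatorname{osc}w\lesssim\|L_nw\|_* .$$

*Proof.* Let $g=(L_n+\zeta)w$ with $\zeta\in\{0,1\}$, and put $K=\|g\|_*$. If $\zeta=0$, normalize $\langle w,1\rangle=0$. By symmetry it suffices to prove $\max w\lesssim K$.

Testing with $w$ and using (7) gives $\|w\|_{1,2}\lesssim K$. So $\alpha(t)=\mu_n(w>t)$ is at most $1/2$ at some level $0\le t_0\lesssim K$.

For $t\ge t_0$, the function $v=(w-t)_+$ vanishes on at least half of $X$. By (7) and (9),
$$\|v\|_{1,2}^2\lesssim E_n(v,v)\le E_n(w,v)+\zeta\langle w,v\rangle=\langle g,v\rangle\lesssim K\alpha(t)^{1/q-1/2}\|v\|_{1,2}.$$
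Applying both parts of (9) again,
$$\|(w-t)_+\|_1\le C_1K\big(\varepsilon+\alpha(t)^{1/d}\big)\alpha(t)^{1-1/(2d)}.\tag{10}$$

As long as $\alpha(t_j)\ge\varepsilon^d$, set $t_{j+1}=t_j+4C_1K\alpha(t_j)^{1/(2d)}$. By (10) and Markov's inequality, $\alpha(t_{j+1})\le\alpha(t_j)/2$. The increments are summable, so we reach a level $t\lesssim K$ with $\alpha(t)<\varepsilon^d$. At that level, (10) gives $\|(w-t)_+\|_1\lesssim K\varepsilon^d$.

Now use the equation at a single vertex, together with (3):
$$(D(x)+\zeta)w(x)=g(x)+\int k(x,y)w(y)\,d\mu_n(y)\le K\varepsilon^{-2}+tD(x)+C\varepsilon^{-d-2}K\varepsilon^d.$$
Since $D\asymp\varepsilon^{-2}$, it follows that $w(x)\lesssim K$. ∎

## 4. Consistency up to the boundary

**Lemma 6.** For Lipschitz $g$ and $u\in\mathcal D$,
$$|\langle Sg-Jg,v\rangle|\lesssim\gamma\|g\|_{\rm Lip}\|v\|_{1,1},\tag{11}$$
$$\|Sg-Jg\|_*\lesssim\gamma\|g\|_{\rm Lip},\qquad\|L_nSu-JLu\|_*\lesssim\gamma\|u\|_{W^{2,p}}.\tag{12}$$

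*Proof.* We have
$$\langle Sg-Jg,v\rangle=\langle g,v-\tilde v\rangle+\sum_zv_z\int g\varphi_z\,d(\mu_n-\mu).$$
Freezing $g$ on the support of $\varphi_z$ and using (2), each integral is $O((\delta+\varepsilon)\varepsilon^d\|g\|_{\rm Lip})$. With (5), this proves (11). The supremum parts of both norms in (12) follow from (3) and the bound on $\|Jf\|_\infty$.

It remains to prove $|E_n(u,v)-E(u,\tilde v)|\lesssim\gamma$ when $\|u\|_{W^{2,p}}=\|v\|_{1,q}=1$. For a measure $\nu$, define
$$\mathcal B^\nu_\ell(u,v)=\iint_{|x-y|<\ell}(u(x)-u(y))(v(x)-v(y))\,d\nu\,d\nu.$$
Put $\bar\ell=\max(\ell,\varepsilon)$. We claim that, for every $\ell>0$,
$$\big|\mathcal B_\ell^{\mu_n}(u,v)-c_d\ell^{d+2}E(u,\tilde v)\big|\lesssim\bar\ell^{\,d+2}\big(\delta+\min(\bar\ell,1)\big).\tag{13}$$
This suffices, because $E_n=(\sigma\varepsilon^{d+2})^{-1}\int\mathcal B^{\mu_n}_{\varepsilon r_\vartheta}d\vartheta$ and
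$$\int\min(\varepsilon r_\vartheta,1)\,r_\vartheta^{d+2}d\vartheta\le(d+3)\int_0^\infty\min(\varepsilon r,1)\,\eta(r)\,r^{d+1}dr.$$
For $\ell$ above any fixed constant $\ell_0$, (13) is trivial. So assume $\bar\ell<\ell_0$, with $\ell_0$ small.

Extend $u$, $w=\tilde v$ and $\rho$ to $\mathbb R^d$ with comparable norms. Let $b$ be the signed distance to $\partial\Omega$, positive inside. It is $C^{1,1}$ near $\partial\Omega$. Let $N$ be a bounded Lipschitz vector field that equals $\nabla b$ there. For $x$ near $\partial\Omega$, let
$$\Pi_x=\{y:b(x)+N(x)\cdot(y-x)>0\}.$$
Define
$$H(x)=1+\Big(\bar\ell^{-d}\int_{B(x,4\bar\ell)}|\nabla^2u|^p\Big)^{1/p}.$$
By Fubini and (1), the $L^p$ norm of $H$ is bounded with respect to $\mu_n$, to $\varepsilon^d\sum_z\delta_z$, and to Lebesgue measure on a bounded neighbourhood of $\overline\Omega$.

Morrey's inequality, together with $N\cdot\nabla u=0$ on $\partial\Omega$, gives
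$$|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\lesssim\bar\ell^2H(x)\qquad(|y-x|\le3\bar\ell),\tag{14}$$
$$|N\cdot\nabla u(x)|\lesssim\bar\ell H(x)\qquad(|b(x)|\le\bar\ell).\tag{15}$$

*Step 1: replace $v$ by $\tilde v$.* We have $\mathcal B_\ell^{\mu_n}(u,v-\tilde v)=2\langle f,v-\tilde v\rangle$, where $f(x)=\int_{B(x,\ell)}(u(x)-u(y))\,d\mu_n(y)$. By (14) and (2),
$$f(x)=-\rho(x)\nabla u(x)\cdot\int_{\Omega\cap B(x,\ell)}(y-x)\,dy+O\big(\bar\ell^{d+1}(\delta+\bar\ell H(x))\big).$$
The integral vanishes if $b(x)\ge\ell$. Otherwise, replacing $\Omega$ by $\Pi_x$ changes it by $O(\ell^{d+2})$ and makes it a multiple of $N(x)$ of size $O(\ell^{d+1})$. By (15), we get $|f|\lesssim\bar\ell^{d+1}(\delta+\bar\ell H)$. Hölder's inequality and (5) then give
$$|\mathcal B_\ell^{\mu_n}(u,v-\tilde v)|\lesssim\bar\ell^{d+2}(\delta+\bar\ell).$$

*Step 2: replace $\mu_n$ by $\mu$.* The difference $(\mathcal B^{\mu_n}_\ell-\mathcal B^\mu_\ell)(u,\tilde v)$ equals
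$$\sum_{|z-z'|\le2\bar\ell}(v_z-v_{z'})\iint_{|x-y|<\ell}(u(x)-u(y))\varphi_z(x)\varphi_{z'}(y)\,d(\mu_n\otimes\mu_n-\mu\otimes\mu).$$
In each integral, replace $u(x)-u(y)$ by $\nabla u(z)\cdot(x-y)$. By (14), this costs $O(\varepsilon^{2d}\bar\ell^2H(z))$.

For the linear term, write the measure as $(\mu_n-\mu)\otimes\mu_n+\mu\otimes(\mu_n-\mu)$. Apply (2) at scale $\varepsilon$, in one variable at a time, to each coordinate of $(x-y)/\bar\ell$ times the hat function. This gives $O(\varepsilon^{2d}\bar\ell\delta)$.

By Hölder's inequality and (6), the whole sum is at most a constant times
$$\bar\ell\cdot\bar\ell^{1+d/q}\cdot\bar\ell^{d/p}(\delta+\bar\ell)=\bar\ell^{d+2}(\delta+\bar\ell).$$

*Step 3: localize.* In $\mathcal B^\mu_\ell(u,w)$, put $y=x+\ell\xi$, write $w(y)-w(x)=\ell\int_0^1\xi\cdot\nabla w(x+t\ell\xi)\,dt$, and substitute $z=x+t\ell\xi$. By (14),
$$\mathcal B^\mu_\ell(u,w)=\ell^{d+2}\int_{\mathbb R^d}\rho^2\,\nabla w\cdot\mathsf A\nabla u\,dz+O(\bar\ell^{d+3}),$$
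where
$$\mathsf A(z)=\int_0^1\!\!\int_{|\xi|<1}\xi\otimes\xi\;\mathbf 1_\Omega(z-t\ell\xi)\,\mathbf 1_\Omega(z+(1-t)\ell\xi)\,d\xi\,dt.\tag{16}$$
If $|b(z)|\ge\ell$, then $\mathsf A(z)=c_d\mathbf 1_\Omega(z)\,\mathrm{Id}$.

If $|b(z)|<\ell$ and $0<|t|\le1$, then $b(z+t\ell\xi)=b(z)+t\ell N(z)\cdot\xi+O(t^2\ell^2)$. So replacing $\Omega$ by $\Pi_z$ in (16) affects only those $\xi$ that lie in two slabs of width $O(\ell)$. After this replacement the matrix vanishes for $b(z)\le0$, because $\Pi_z$ is convex. It is also invariant under orthogonal maps fixing $N$. Hence
$$\mathsf A=\mathbf 1_\Omega\big[c_d\,\mathrm{Id}-\alpha_1(b/\ell)(\mathrm{Id}-N\otimes N)-\alpha_2(b/\ell)\,N\otimes N\big]+O(\ell),$$
where $\alpha_1,\alpha_2$ are bounded continuous functions on $(0,\infty)$ that vanish on $[1,\infty)$.

The first term gives $c_dE(u,w)$. The $\alpha_2$ term gives $O(\bar\ell)$, by (15). For the $\alpha_1$ term, put
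$$\psi=\ell\int_0^{b/\ell}\alpha_1(t)\,dt,\qquad Y_{ij}=\rho^2(N_j\partial_iu-N_i\partial_ju).$$
The function $\psi$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies $|\psi|\lesssim\ell$ and $\nabla\psi=\alpha_1(b/\ell)N$. The matrix $Y$ is antisymmetric and bounded in $W^{1,p}(\Omega)$. Summing over repeated indices,
$$\int_\Omega\rho^2\alpha_1(b/\ell)\,\nabla w\cdot(\mathrm{Id}-N\otimes N)\nabla u=\int_\Omega\partial_iw\,Y_{ij}\,\partial_j\psi=-\int_\Omega\psi\,\partial_iw\,\partial_jY_{ij}=O(\ell).$$
The integration by parts holds for smooth $w$ because $Y_{ij}\partial_{ij}w=0$, and for $w\in W^{1,q}$ by density. The three steps prove (13). ∎

**Proposition 7.** For $f\in L^p$ and Lipschitz $g$,
$$\|R_nJf-SRf\|_\infty\lesssim\gamma\|f\|_{L^p},\qquad\|R_nSg-SRg\|_\infty\lesssim\gamma\|g\|_{\rm Lip}.\tag{17}$$
If $u\in\mathcal D$, $Lu=f$ and $L_nu_n=Jf$, then
$$\operatorname{osc}(u_n-Su)\lesssim\gamma\|f\|_{L^p}.\tag{18}$$

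*Proof.* Combine Lemma 5, (12) and (C1). For the first bound, take $u=Rf$ and note that
$$A_n(R_nJf-Su)=(JLu-L_nSu)+(Ju-Su).$$
For the second, add $R_n(S-J)g$. For (18), use $L_n(u_n-Su)=JLu-L_nSu$. ∎

## 5. The heat kernel and the covariance

We first remove the contribution of a random walk that has not yet jumped:
$$\pi_t(x,y)=h_t^n(x,y)-n\,e^{-tD(x)}\mathbf 1_{x=y}.$$

**Lemma 8.** We have $0\le\pi_t\lesssim t^{-d/2}$ for $t\le1$, and $|\pi_t-1|\lesssim e^{-ct}$ for $t\ge1$.

*Proof.* The function $k_x=k(x,\cdot)/D(x)$ is a probability density bounded by $C\varepsilon^{-d}$. Let $\phi(t)=\|P_t^nk_x\|_2^2$. For a large constant $K$, we have $\phi\le K\varepsilon^{-d}$.

Whenever $\phi\ge K$, apply (8) to $P^n_tk_x$ with $r=(K/\phi)^{1/d}\in[\varepsilon,1]$. For large $K$ the last term of (8) is absorbed, and we obtain $\phi'\le-c\phi^{1+2/d}$. Thus
$$\phi(t)\lesssim\min(\varepsilon^{-d},\,1+t^{-d/2}).\tag{19}$$

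Apply Duhamel's formula at the first and last jumps. If $T$ is the sum of independent exponential variables with rates $D(x)$ and $D(y)$, the result is
$$\pi_t(x,y)=k(x,y)\int_0^te^{-rD(x)-(t-r)D(y)}dr+\mathbb E\Big[\big\langle P^n_{(t-T)/2}k_x,P^n_{(t-T)/2}k_y\big\rangle\mathbf 1_{T\le t}\Big].$$
By (3), $\mathbb P(T>t/2)\lesssim e^{-ct/\varepsilon^2}$. The first term and the contribution of $\{T>t/2\}$ are therefore $O(\varepsilon^{-d}e^{-ct/\varepsilon^2})$. This is $O(t^{-d/2})$ for all $t$, and $O(e^{-c't})$ for $t\ge1$.

On $\{T\le t/2\}$, the inner product is $O(t^{-d/2})$ for $t\le1$, by (19). For $t\ge1$ it is $1+O(e^{-ct})$, by (7) and $\phi(1/4)\lesssim1$. ∎

**Proposition 9.** If $\varepsilon\le1/\log n$ and $t\ge\sqrt\varepsilon$, then
$$\max_{X\times X}\big(|h^n_t-h_t|+|\pi_t-h_t|\big)\lesssim\gamma\,(t^{-C}+t^C).$$

*Proof.* Write $\Theta$ for any factor of the form $C(t^{-C}+t^C)$. Since $n\le e^{1/\varepsilon}$, we have $ne^{-tD(x)}\lesssim\varepsilon$ for $t\ge\sqrt\varepsilon/9$. So it suffices to bound $h^n_{3t}-h_{3t}$ for $t\ge\sqrt\varepsilon/3$.

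Lemma 8 gives $\|P^n_{t/3}\|_{1\to2}+\|P^n_{t/3}\|_{2\to\infty}\le\Theta$. Split $P_t^n$ into three equal factors and apply the spectral theorem to the middle one. Doing the same for $P_t$ with (C2), we get
$$\|A_n^jP^n_t\|_{1\to\infty}+\|A^jP_t\|_{L^1\to L^\infty}\le\Theta\qquad(0\le j\le3).\tag{20}$$

*Smooth data.* Let $f\in L^p$ and $u(t)=P_tR^2f$. The function $W(t)=R_nSu(t)-P^n_tR_nSu(0)$ satisfies $W(0)=0$ and
$$W'+L_nW=(SR-R_nS)RP_tf.$$
By (17) and (C1), the right side is $O(\gamma\|f\|_{L^p})$ in the supremum norm. So is $R_nSu(t)-SRu(t)$. With $g=R^3f$, this proves
$$\|(P^n_tS-SP_t)g\|_\infty\lesssim\gamma(1+t)\|A^3g\|_{L^p}.\tag{21}$$

*An integral bound.* Let $\|f\|_{L^\infty}\le1$. Repeated use of (17) gives, uniformly on $X$,
$$R_n^3Jf=SR^3f+O(\gamma),\qquad R_n^3SP_tf=SR^3P_tf+O(\gamma\Theta).$$
Together with (21), these imply $\|R_n^3(P^n_tJ-SP_t)f\|_\infty\le\gamma\Theta$. Now
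$$(P^n_{2t}J-SP_{2t})f=A_n^3P^n_t\,R_n^3(P^n_tJ-SP_t)f+(P^n_tS-SP_t)P_tf,$$
and both terms are $O(\gamma\Theta)$ by (20) and (21).

Fix $y\in X$, and put $v=h^n_{2t}(y,\cdot)$ and $g=h_{2t}(y,\cdot)$. The left side of the last identity, evaluated at $y$, is $\int(\tilde v-g)f\,d\mu$. Hence $\|\tilde v-g\|_{L^1}\le\gamma\Theta$. By (20) and (C1), we also have $[v]_1+\|g\|_{\rm Lip}\le\Theta$. Therefore, by (5),
$$\|v-Sg\|_1\le\|v-M\tilde v\|_1+\|M(\tilde v-g)\|_1+\|Mg-Sg\|_1\le\gamma\Theta.$$

*Lifting to a uniform bound.* Finally,
$$h^n_{3t}(y,\cdot)-Sh_{3t}(y,\cdot)=P_t^n(v-Sg)+(P^n_tS-SP_t)g.$$
Both terms are uniformly $O(\gamma\Theta)$, by (20) and (21). ∎

**Proof of Theorem 2.** For $\tau>0$,
$$G_n=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\tau^2t}h^n_t\,dt,$$
and likewise for $G$. For $\tau=0$, subtract $1$ from both heat kernels; the graph is connected by (7). In either case,
$$G_n(x,y)-G(x,y)-\frac{n\mathbf 1_{x=y}}{(D(x)+\tau^2)^s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\tau^2t}(\pi_t-h_t)(x,y)\,dt.$$
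Since $s>d/2$, the right side is bounded by Lemma 8 and (C2).

If $\varepsilon\le1/\log n$, take $t_0=\gamma^{\theta_0}$ with $0<\theta_0\le1/2$, so that $t_0\ge\sqrt\varepsilon$. Use Proposition 9 on $[t_0,1/t_0]$, and Lemma 8 and (C2) elsewhere. The integral is at most a constant times
$$t_0^{s-d/2}+\gamma t_0^{-C-s}+e^{-c/t_0}.$$
For small $\theta_0$, this is $O(\gamma^\theta)$ with $\theta>0$. ∎

## 6. Proof of Theorem 1

By (C2), $G$ is continuous on $\overline\Omega^2$. It is the reproducing kernel for the norm $\|(L+\tau^2)^{s/2}\cdot\|_{L^2(\mu)}$, restricted to mean-zero functions if $\tau=0$. In particular, functions of finite energy are continuous. Define the $m\times m$ matrices
$$\Sigma=(G(x_i,x_j))_{i,j\le m},\qquad\Sigma_n=(G_n(x_i,x_j))_{i,j\le m}.$$

*The matrix $\Sigma$ is positive definite.* Suppose $\alpha^{\mathsf T}\Sigma\alpha=0$. Then the measure $\sum_j\alpha_j(\delta_{x_j}-\mu)$ annihilates every eigenfunction of $L$. It therefore annihilates $P_t\phi$ for all $\phi\in C_c^\infty(\Omega)$. By (C1), $P_t\phi=RP_tA\phi\to\phi$ uniformly as $t\to0$. So the measure is zero, and $\alpha=0$.

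By (4), $\varepsilon^2D(x_j)\to2\beta\rho(x_j)/\sigma$. If $\kappa<\infty$, then eventually $\varepsilon\le1/\log n$, and Theorem 2 gives
$$\Sigma_n\to\Sigma+\kappa\Lambda.\tag{22}$$
If $\kappa=\infty$, Theorem 2 shows that the smallest eigenvalue of $\Sigma_n$ tends to infinity.

*Reduction to finite dimensions.* Let $c$ denote the mean of $v$ if $\tau=0$, and fix $c=0$ if $\tau>0$. Given $c$ and the values $z_j=v(x_j)$, the quadratic part of $I_n$ is uniquely minimized by
$$v=c+\sum_j\alpha_jG_n(\cdot,x_j),\qquad\alpha=\Sigma_n^{-1}(z-c\mathbf 1).\tag{23}$$
So minimizing $I_n$ amounts to minimizing $\Phi_{\Sigma_n}$, where
$$\Phi_B(z,c)=\tfrac12(z-c\mathbf 1)^{\mathsf T}B^{-1}(z-c\mathbf 1)+F(z).$$
For positive definite $B$, this function is lower semicontinuous and strictly convex where finite. By our assumptions on $F$, its sublevel sets are bounded, locally uniformly in $B$. It thus has a unique minimizer. By compactness and lower semicontinuity, the minimizer and the minimum depend continuously on $B$.

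For $I^\kappa$, fix $c$ and $z_j=v(x_j)+\xi_j$, with $\xi=0$ if $\kappa=0$. The two quadratic terms are uniquely minimized by
$$v=c+\sum_j\alpha_jG(\cdot,x_j),\qquad\xi=\kappa\Lambda\alpha,\qquad\alpha=(\Sigma+\kappa\Lambda)^{-1}(z-c\mathbf 1).\tag{24}$$
So minimizing $I^\kappa$ amounts to minimizing $\Phi_{\Sigma+\kappa\Lambda}$.

*Parts (a) and (b).* By (22), the minima converge, and the optimal $(c,\alpha)$ in (23) converge to those in (24). By Theorem 2, $G_n(\cdot,x_j)-G(\cdot,x_j)\to0$ uniformly on $X^\circ$. If $\kappa=0$, the convergence is uniform on all of $X$. This proves both parts.

*Part (c).* Since $\Sigma_n^{-1}\to0$, we have $\min\Phi_{\Sigma_n}\to\inf F$. The optimal coefficients therefore satisfy $\alpha^{\mathsf T}\Sigma_n\alpha\to0$, and so $\alpha\to0$. The off-diagonal entries of $G_n$ are bounded, so (23) gives (c).

*Necessity of the threshold.* Take hard constraints with nonconstant labels. Then $\alpha\ne0$ in (24). For $0<\kappa<\infty$, the vector $(v^\kappa(x_j))_j=y-\kappa\Lambda\alpha$ differs from $y$, so $v^\kappa\neq v^0$. Also, $v^0$ is not constant. If $n\varepsilon^{2s}\not\to0$, apply (b) or (c) along a subsequence. Since $X^\circ$ becomes dense in $\Omega$, convergence to $v^0$ fails. ∎

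## 7. Proof of Theorem 3

We use the von Bahr–Esseen inequality [vBE]: for independent centred variables $Z_i$ and $1\le r\le2$,
$$\mathbb E\Big|\sum_iZ_i\Big|^r\le2\sum_i\mathbb E|Z_i|^r.$$

**Part (a).** Work on $\mathcal G_n$. Let $f\in L^p$ have $\mu$-mean zero. Then $\langle Jf,1\rangle=0$, so we can solve $Lu=f$ and $L_nu_n=Jf$. By (C3) and (18),
$$\Big|\int(\tilde U_n-U)f\,d\mu\Big|=\Big|\sum_jy_j(u_n-u)(x_j)\Big|\lesssim\gamma\|f\|_{L^p}.$$
So there is a constant $c_n$ such that $V=U_n-c_n$ satisfies $\|\tilde V-U\|_{L^q}\lesssim\gamma$.

Next we bound the discrete gradient. Define $g$ by
$$\langle g,v\rangle=\varepsilon^{-d-1}\iint_{|x-y|<r_0\varepsilon}\operatorname{sgn}(V(x)-V(y))\,(v(x)-v(y))\,d\mu_n\,d\mu_n .$$
Then $\langle g,1\rangle=0$, $|\langle g,v\rangle|\le[v]_1$ and $\|g\|_\infty\lesssim\varepsilon^{-1}$. By Lemma 5, a solution of $L_nw=g$ has $\operatorname{osc}w\lesssim1$. Hence
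$$[V]_1=\langle g,U_n\rangle=\sum_jy_jw(x_j)\lesssim1.$$
By (5), it follows that $\|V-MU\|_1\lesssim\gamma$ and $\|V\|_{1,1}\lesssim1$.

It remains to control $c_n$. The $W^{1,1}$ trace inequality and (5) give
$$\langle\mathbf 1\{\operatorname{dist}(\cdot,\partial\Omega)<t\},|V|\rangle\lesssim t+\varepsilon.$$
Use in turn $\langle D,U_n\rangle=0$, (4), (11) and $\int\rho U\,d\mu=0$:
$$|c_n|\lesssim\varepsilon^2|\langle D,V\rangle|\lesssim|\langle\rho,V\rangle|+\gamma\lesssim\Big|\int\rho\tilde V\,d\mu\Big|+\gamma\lesssim\gamma.$$
Thus $\|U_n-MU\|_1\lesssim\gamma$ on $\mathcal G_n$.

For $i>m$, the variables $|U-MU|(x_i)$ are i.i.d., with $L^q$ norm $O(\varepsilon)$ by (C3). Their average has expectation $O(\varepsilon)$. By the von Bahr–Esseen and Markov inequalities, the average is $O(\varepsilon)$ except with probability $O(n^{1-q})$. Since $q-1\ge1/(2d)$, this proves (a).

**Part (b).** Here $\gamma\asymp\varepsilon$, and the constants in (a) do not depend on $x_1,x_2$. So only the lower bound needs proof.

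Fix a unit vector $e$ and let $u(x)=(e\cdot x)(3-|x|^2)$. Then $u\in\mathcal D$, and $\nabla u$ does not vanish identically on $\partial\Omega$. Since $\Omega$ is convex, Jensen's inequality gives
$$\mathcal B^\mu_\varepsilon(u,u)\le\varepsilon^{d+2}\int_\Omega\rho^2\,\nabla u\cdot\mathsf A\nabla u,$$
where $\mathsf A\le c_d\mathrm{Id}$ is the matrix (16) with $\ell=\varepsilon$.

If $b(z)\le\varepsilon/10$, the region $\{t\ge1/2,\ N\cdot\xi\ge1/2\}$ contributes nothing to (16), because $\Omega\subset\Pi_z$. So $\mathsf A\le(c_d-c)\mathrm{Id}$ in this layer. Consequently,
$$\mathbb E\,E_n(u,u)\le(1-\tfrac1n)\big(E(u,u)-c\varepsilon\big).$$

Let $f=Lu$ and $f_n=Sf-\langle f,1\rangle$. Then $\mathbb E\langle f_n,u\rangle=(1-\frac1n)E(u,u)$. On $\mathcal G_n$, solve $L_nu_n=f_n$ and put $w=u_n-Su$. Expanding $E_n(w,w)\ge0$ gives
$$\langle f_n,w\rangle\ge\langle f_n,u\rangle-E_n(u,u).$$
The right side is always bounded above by a constant. Hence
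$$\mathbb E[\langle f_n,w\rangle\mathbf 1_{\mathcal G_n}]\ge c\varepsilon-Cn^{-2}.$$
On the other hand,
$$\langle f_n,w\rangle=\frac1{2n^2}\sum_{i,j}(f(x_i)-f(x_j))(w(x_i)-w(x_j)).$$
By exchangeability, $\mathbb E[|w(x_1)-w(x_2)|\mathbf 1_{\mathcal G_n}]\gtrsim\varepsilon$.

Finally, $w(x_1)-w(x_2)=\langle U_n,f_n\rangle-\int Uf\,d\mu$. Therefore
$$|w(x_1)-w(x_2)|\lesssim\mathrm{Err}_n+\frac1n\sum_{j\le2}|U_n(x_j)|+\Big|\frac1n\sum_{i>2}U(x_i)f_n(x_i)-\int Uf\,d\mu\Big|.$$
The equation for $U_n$ at $x_j$, together with (3) and $\|U_n\|_1\lesssim1$, bounds the middle term by $C(\varepsilon^2+(n\varepsilon^d)^{-1})=O(\varepsilon^2)$.

For the last term, note that $U$ is bounded in $L^{d/(d-1)}$ and that $\mathbb E|\langle f,1\rangle|^d\lesssim n^{-d/2}$. Hölder's inequality and the von Bahr–Esseen inequality with $r=d/(d-1)$ bound its expectation by $Cn^{-1/d}=o(\varepsilon)$. Hence $\mathbb E[\mathrm{Err}_n\mathbf 1_{\mathcal G_n}]\gtrsim\varepsilon$. ∎
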